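# An elementary proof of the phase transition for the Erlang weighted tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moharrami, Subramanian, Liu and Sundaresan identified the growth rate $\beta$ of the Erlang weighted tree and its eigenfunctions. They showed that the tree dies out almost surely exactly when $\beta\le1$, and that it grows like $\beta^l$ on survival. They assume an exponential moment. We give a short, self-contained proof that needs only a finite mean. Its main ingredient is the inequality

$$(x\wedge1)(z\wedge1)\le x\wedge z\le (x\wedge1)(1+z),\qquad x,z\ge0. \tag{1}$$

We also prove their local limit theorem by one density computation.

## 1. The model and the results

Let $P$ be a probability distribution on $\{1,2,\dots\}$ with $P(1)<1$ and finite mean $1+a$. These are the standing assumptions of [1], and we assume nothing else.

The type space is $\Omega=\mathbb Z_+\times[0,\infty)$. The symbol $\int_\Omega$ means summation over the first coordinate and Lebesgue integration over the second. Put

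$$\rho(k,z)=P(k+1)\frac{e^{-z}z^k}{k!},\qquad g(z)=\sum_k\frac kz\,\rho(k,z)=\sum_{j\ge0}P(j+2)\frac{e^{-z}z^j}{j!}.$$

Then $\rho$ is a probability density and $\int_\Omega z\rho=1+a$. Also $0<g\le1$ on $(0,\infty)$, $\int g\le1$ and $\int zg=a$.

**The tree.** The root has type $(m,x)$ with density $P(m)e^{-x}x^m/m!$, $m\geq 1$. A vertex of type $(m,x)$ has $m$ potential children, with independent types of density $\rho$. The edges to them have independent costs, uniform on $[0,x]$. This defines the *backbone*.

The edge to a potential child of type $(k,z)$ is kept if its cost is less than $z$, which has probability $(x\wedge z)/x$. The *Erlang weighted tree* (EWT) is the resulting component of the root. Quotients by $x$ are read as limits at $x=0$. We write $\mathbb P_{m,x}$ and $\mathbb E_{m,x}$ when the root has type $(m,x)$.

The number of children of a vertex of type $(m,x)$ is therefore $\mathrm{Bin}(m,p(x))$, where

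$$p(x)=\frac1x\int_0^x\bar G(y)\,dy,\qquad \bar G(y)=\int_\Omega \mathbf 1_{z>y}\,\rho .$$

Averaging over the root type gives the law of the root degree. Its mean is $\int_\Omega\int_\Omega(x\wedge z)\rho(m,x)\rho(k,z)=\int\bar G^2$.

**The operators.** Let $Z_l(\varphi)$ be the sum of $\varphi$ over the types in generation $l$. Write $Z_l(A)=Z_l(\mathbf 1_A)$ and $Z_l=Z_l(1)$. Then $\mathbb E_{m,x}Z_l(\varphi)=M^l\varphi(m,x)$, where

$$M\varphi(m,x)=\frac mx\int_\Omega(x\wedge z)\,\varphi(k,z)\,\rho(k,z).$$

Denote the kernel of $M^l$ by $M^l(m,x;k,z)$. An eigenfunction is any nonzero function satisfying the eigenvalue equation with absolutely convergent integrals.

For measurable $w:[0,\infty)\to[0,1]$ put, with $0^0=1$,

$$Tw(x)=1-\int_\Omega\frac{x\wedge z}{x}\,\bigl(1-w(z)^k\bigr)\,\rho(k,z).$$

This is the operator $T$ of [1], with the edge cost integrated out. Finally, let

$$G_0=1,\qquad G_{i+1}(x)=\int_x^\infty\!\!\int_y^\infty G_i(z)g(z)\,dz\,dy,\qquad L(\lambda,x)=\sum_{i\ge0}(-1/\lambda)^iG_i(x).$$

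Constants $c,C>0$ and $\gamma\in(0,1)$ depend only on $P$, and may change from line to line.

**Theorem 1.**

**(a) Principal eigenvalue.** The function $L(\cdot,0)$ has a largest positive zero $\beta$, and
$$\max_x\; x\int_x^\infty g<\beta<a.$$
Let $f$ be the positive multiple of $L(\beta,\cdot)$ with $\int f^2g=1$. Then
$$\mu(m,x)=\frac mxf(x),\qquad \nu(k,z)=\rho(k,z)f(z)$$
are nonnegative right and left eigenfunctions of $M$ with eigenvalue $\beta$. Apart from their multiples, every right or left eigenfunction with eigenvalue $\lambda\neq0$ has $|\lambda|\le\gamma\beta$ and fails to be nonnegative.

**(b) Mean growth.** For $l\ge2$,
$$\bigl|\beta^{-l}M^l(m,x;k,z)-\mu(m,x)\nu(k,z)\bigr|\le C\gamma^l\min\{m\,\nu(k,z),\ \mu(m,x)\,z\,\rho(k,z)\}. \tag{2}$$
Write $\nu(\varphi)=\int_\Omega\varphi\nu$ and $\|\varphi\|=\int_\Omega(1+z)|\varphi|\rho$. For $l\ge1$ and $\|\varphi\|<\infty$,
$$|\beta^{-l}M^l\varphi-\nu(\varphi)\mu|\le C\gamma^l\|\varphi\|\,\mu. \tag{3}$$
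In particular, $\beta^{-l}\,\mathbb EZ_l=\nu(1)^2+O(\gamma^l)$.

**(c) Extinction.** The operator $T$ maps into $C^1$, and $q=\lim T^l0$ is its smallest fixed point. We have $\mathbb P_{m,x}(\text{extinction})=q(x)^m$, so
$$\mathbb P(\text{extinction})=\sum_mP(m)\int_0^\infty\frac{e^{-x}x^m}{m!}\,q(x)^m\,dx .$$
This equals $1$ if and only if $\beta\le1$. The only fixed points of $T$ are $q$ and $1$. If $w<1$ on a set of positive measure, then $T^lw\to q$ pointwise.

**(d) Growth on survival.** Let $\beta>1$. Under each $\mathbb P_{m,x}$ there is a random variable $W\ge0$ such that, for every Borel $\psi$ with $|\psi|\le1$,
$$\beta^{-l}Z_l(\psi)\to\nu(\psi)W\quad\text{almost surely and in }L^2.$$
The $L^2$ error is at most $C\gamma^l(1+\mu(m,x))$. With $\sigma^2(m,x)=\operatorname{Var}_{m,x}Z_1(\mu)$, the moments of $W$, as functions of the root type, are
$$\mathbb EW=\mu,\qquad \mathbb EW^2=\mu^2+\sum_{j\ge1}\beta^{-2j}M^{j-1}(\sigma^2)\le C(1+\mu)^2 .$$
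Almost surely on survival, $W>0$. Hence on survival $Z_l\to\infty$ and $Z_l(\psi)/Z_l\to\nu(\psi)/\nu(1)$.

If $D_l$ is the number of children of a uniform vertex of generation $l$, then
$$\mathbb P(D_l=d\mid Z_l>0)\to\frac{\nu(b_d)}{\nu(1)},\qquad b_d(k,z)=\mathbb P\bigl(\mathrm{Bin}(k,p(z))=d\bigr).$$

The asymptotics of $\mathbb E_{m,x}[Z_l(A)Z_l(B)]$ in [1] follow from the $L^2$ bound in (d) by Cauchy–Schwarz.

**The finite graph.** The following model is due to La and Kabkab (see [1]). Give the edges of $K_n$ independent exponential costs of mean $n$. Give the vertices potential degrees $1\le d_i\le n-2$, whose empirical distribution tends to $P$. Vertex $i$ *prefers* its $d_i$ cheapest edges, and its *threshold* is the cost of the next cheapest. Keep the edges preferred by both ends.

Mark edges by their costs, and vertices by their potential degrees and thresholds. In the EWT, a vertex of type $(m,x)$ has mark $(m,x)$ if it is the root and $(m+1,x)$ otherwise.

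**Theorem 2.** For each $R$, the law of the marked ball of radius $R$ around a uniform vertex converges in total variation to the law of the corresponding ball in the EWT. In particular, the EWT is the local weak limit of these graphs.

## 2. Previous work and what is new

The best results I know are those of [1]. That paper proves the conclusions of Theorem 1, with somewhat weaker error bounds, when $\sum_k e^{\theta k}P(k)<\infty$ for some $\theta>0$. Its smallest-fixed-point formula does not need this assumption. It also proves Theorem 2 with weak convergence. I know of no other proof, though I could not search the literature.

Section 1 covers all eight main results listed in [1]. The proofs change as follows.

| Step | In [1] | Here |
|---|---|---|
| Dominance of $\beta$ and mean growth | Baxendale's ergodic theorem, with two Lyapunov functions | A one-step contraction from (1) |
| Extinction at $\beta=1$ | Transience of a Markov chain of point distributions | One integral identity |
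| Uniqueness of the fixed point | Test functions and point-process estimates | A second integral identity |
| Almost sure and $L^2$ growth | Recursions for signed bivariate measures | A scalar variance bound |
| Local limit | An exploration with five edge classes, and a coupling | One density computation |

No spectral theorem, ergodic theorem or branching-process limit theorem is used, and no result of [1] is assumed. The exponential moment is removed altogether, which answers Open Problem 4 of [1] within that paper's finite-mean setting.

**Credit.** The series $L$, the idea of varying its parameter until positivity fails, and the kernel $Q$ below come from [1]. The key new observation is that $Q$ satisfies Doeblin's classical condition on the whole state space. Section 5 follows ideas used for symmetric kernels by Bollobás, Janson and Riordan [2], and for elliptic equations by Brezis and Oswald [3]. Section 6 is the classical martingale and second-moment method (see [4]). Section 7 ends with Scheffé's argument.

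**Three corrections to statements in [1].**

- Its introduction calls $\beta$ the smallest zero of $L(\cdot,0)$. It is the largest, as the body of that paper says.
- Uniqueness of nonnegative eigenfunctions must exclude the eigenvalue $0$. Any nonzero function supported on $\{m=0\}$ is a left eigenfunction for $0$.
- The null set in (d) depends on $\psi$. The introduction's remark about almost sure setwise convergence cannot hold for all Borel sets at once, because the countable set of types occurring in the tree is $\nu$-null.

## 3. Construction of the eigenfunction

Put
$$HF(x)=\int_0^\infty(x\wedge z)F(z)g(z)\,dz .$$
Exchanging integrals gives $G_{i+1}(x)=\int(z-x)^+G_i(z)g(z)\,dz$. Induction, and the identity $z-(z-x)^+=x\wedge z$, then give
$$0\le G_i(x)\le\frac1{i!}\Bigl(\int_x^\infty zg(z)\,dz\Bigr)^i\le\frac{a^i}{i!},\qquad G_{i+1}(0)-G_{i+1}(x)=HG_i(x).$$

For $t\ge0$ let $F_t=\sum_i(-t)^iG_i$. By the first relation, $F_t$ is bounded and continuous, tends to $1$ at infinity, and depends continuously on $t$ in the supremum norm. By the second,
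$$F_t=F_t(0)+tHF_t. \tag{4}$$

If $F_t\ge0$, then (4) shows that $F_t$ is nondecreasing and that $F_t(1)\ge tF_t(1)\int_1^\infty g$. So $\inf F_t>0$ is impossible for large $t$. Since $F_0=1$, the continuous function $t\mapsto\inf F_t$ has a first zero $\tau\in(0,\infty)$.

The function $F_\tau$ is nonnegative, hence nondecreasing, and so $F_\tau(0)=0$. For $t<\tau$ we have $F_t(0)>0$. Thus $\beta=1/\tau$ is the largest positive zero of $L(\cdot,0)$, and (4) becomes
$$Hf=\beta f .$$
Inserting (1) into this equation gives
$$c\,(x\wedge1)\le f(x)\le C\,(x\wedge1). \tag{5}$$

Since $f$ is nondecreasing, continuous and zero only at $0$, we have
$$\beta f(x)>xf(x)\int_x^\infty g\quad(x>0),\qquad \beta f(\infty)=\int zfg<af(\infty).$$
These are the bounds on $\beta$ in (a). The maximum there is attained because $x\int_x^\infty g\to0$ as $x\to\infty$.

By the definition of $g$, the equations $M\mu=\beta\mu$ and $\nu M=\beta\nu$ both reduce to $Hf=\beta f$. Also $\nu(\mu)=\int f^2g=1$.

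## 4. Mean growth: proof of (a) and (b)

On $(0,\infty)$ define
$$Q(x,dz)=\frac{(x\wedge z)f(z)g(z)}{\beta f(x)}\,dz,\qquad \pi(dz)=f(z)^2g(z)\,dz .$$
Since $Hf=\beta f$, the kernel $Q$ is Markov and preserves the probability measure $\pi$. By (1) and (5), $x\wedge z\ge cf(x)f(z)$. Hence, for some $\gamma\in(0,1)$,
$$Q(x,\cdot)\ge(1-\gamma)\,\pi\qquad\text{for every }x .$$

Thus $Q-(1-\gamma)\pi$ is a nonnegative kernel of mass $\gamma$. If $u$ is bounded and $\pi(u)=0$, it follows that $\sup|Qu|\le\gamma\sup|u|$, and again $\pi(Qu)=0$. Iterating gives, for every bounded $u$,
$$|Q^lu-\pi(u)|\le2\gamma^l\sup|u|. \tag{6}$$

**Proof of (b).** Let $h_1(x,z)=x\wedge z$ and $h_{l+1}(x,\cdot)=Hh_l(x,\cdot)$. These iterates of a symmetric kernel are symmetric, and by induction
$$M^l(m,x;k,z)=\frac mx\,h_l(x,z)\,\rho(k,z).$$

Fix $x$ and take $u=h_2(x,\cdot)/f$. By (1) and (5), $h_2(x,z)\le x\,H1(z)\le Cxf(z)$, so $0\le u\le Cx$. Moreover
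$$\pi(u)=\beta^2f(x),\qquad Q^{l-2}u=\frac{h_l(x,\cdot)}{\beta^{l-2}f}.$$
So (6) gives
$$|\beta^{-l}h_l(x,z)-f(x)f(z)|\le C\gamma^l\,xf(z),\qquad l\ge2 .$$
By symmetry, the bound $C\gamma^lzf(x)$ also holds. This proves (2).

Integrating the second bound in (2) gives (3) for $l\ge2$. For $l=1$, use $|M\varphi|\le C\|\varphi\|\mu$ and $|\nu(\varphi)|\le C\|\varphi\|$, which follow from (1) and (5). Finally, take $\varphi=1$ in (3) and average over the root type. The average of $\mu$ is $\nu(1)$, which gives the formula for $\mathbb EZ_l$. ∎

**End of the proof of (a).** Let $\varphi$ be a right eigenfunction with eigenvalue $\lambda\ne0$. By (5), $\nu(|\varphi|)\le C\,M|\varphi|(1,1)<\infty$. The first bound in (2) therefore justifies iterating the eigenvalue equation, and gives
$$|(\lambda/\beta)^l\varphi(m,x)-\nu(\varphi)\mu(m,x)|\le C\gamma^l\,m\,\nu(|\varphi|).$$

If $\nu(\varphi)\ne0$, letting $l\to\infty$ forces $\lambda=\beta$ and $\varphi=\nu(\varphi)\mu$. If $\nu(\varphi)=0$, it forces $|\lambda|\le\gamma\beta$. In that case $\varphi$ cannot be nonnegative, since the right side would then vanish and give $\varphi=0$.

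For a left eigenfunction $\psi$, absolute convergence at a point $(k,1)$ with $P(k+1)>0$ gives $\int_\Omega|\psi|\mu<\infty$. The same argument then applies with the second bound in (2). ∎

*Remark (not used below).* Under its exponential moment assumption, [1] also records a version of (6) for $|u|\le V$. Here $V(x)=f'(0)e^{\eta x}x/f(x)\ge1$ and $\eta=(1-e^{-\theta})/2$. In that setting $P(k)\le Ce^{-\theta k}$, so $g(z)\le Ce^{-2\eta z}$. Since $Q(x,dz)\le C(1+z)f(z)g(z)\,dz$, the function $QV$ is bounded. Applying (6) to $Qu$ gives that version too.

## 5. Fixed points of $T$

Let $(m_i,x_i)$ be the type of vertex $i$. Since $Tw$ ignores changes to $w$ on null sets, we may take $w$ to be Borel. Independence of the potential children and induction on $l$ give
$$\mathbb E_{m,x}\prod_{i\text{ in generation }l}w(x_i)^{m_i}=\bigl(T^lw(x)\bigr)^m. \tag{7}$$

For $w=0$, the left side is the probability that generation $l$ has no potential children. This increases to the extinction probability. Hence $T^l0\uparrow q$ and $\mathbb P_{m,x}(\text{extinction})=q(x)^m$. Dominated convergence gives $Tq=q$. Since $T$ is monotone, $q$ is its smallest fixed point.

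For $u:[0,\infty)\to[0,1]$ put
$$\Phi_u(z)=\sum_k\rho(k,z)\bigl(1-(1-u(z))^k\bigr)=u(z)\sum_k\rho(k,z)\sum_{j=0}^{k-1}(1-u(z))^j. \tag{8}$$
Then $\Phi_u(z)\le zg(z)u(z)\le z$. If $u=1-w$, then
$$x\bigl(1-Tw(x)\bigr)=\int(x\wedge z)\,\Phi_u(z)\,dz. \tag{9}$$
By Fubini's theorem, $Tw(x)-Tw(0)=\int_0^x\bigl(y^{-2}\int_0^yz\Phi_u(z)\,dz\bigr)dy$. The bracket is continuous and is $O(y)$ at $0$, so $Tw\in C^1$.

**Lemma.** If $Tw=w$ and $w\not\equiv1$, then $\beta>1$ and $w=q$.

*Proof.* Put $u=1-w$ and $s=1-q$, so that $u\le s$. Since $u\not\equiv0$, the fixed-point equation shows that $\Phi_u$ is not almost everywhere zero, and hence that $u>0$ everywhere.

Integrate (9) against $fg$ and use $Hf=\beta f$:
$$0<\int xufg=\beta\int f\,\Phi_u\le\beta\int xufg<\infty. \tag{10}$$
Thus $a>\beta\ge1$, so $P(k+1)>0$ for some $k\ge2$. By (8), for each $z>0$ the ratio $\Phi_u(z)/u(z)$ is then a *strictly* decreasing function of the value $u(z)$, with limit $zg(z)$ at $0$. The middle inequality in (10) is therefore strict, and $\beta>1$.

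Next, apply (9) to both fixed points:
$$\int xu\,\Phi_s=\iint(x\wedge z)\,\Phi_s(x)\Phi_u(z)\,dx\,dz=\int xs\,\Phi_u .$$
These integrals are at most $\int_\Omega z\rho<\infty$. But $u\Phi_s\le s\Phi_u$ on $(0,\infty)$, with strict inequality wherever $u<s$. So $u=s$ almost everywhere, and $w=Tw=Tq=q$. ∎

The lemma shows that $q$ and $1$ are the only fixed points. If $\beta\le1$, it gives $q\equiv1$, and then $T^lw\ge T^l0\to1$ for every $w$. This proves (c) for $\beta\le1$.

## 6. The case $\beta>1$: proof of (c) and (d)

Enlarge $\gamma<1$ so that $\beta\gamma^2>1$. Expectations are conditional on the root type, and the functions bounding them are evaluated at that type.

**An integrability bound.** Put $\tilde g(z)=\sum_kk(k-1)z^{-2}\rho(k,z)$. Then $\int(1+z)\tilde g=\sum_{k\ge2}kP(k+1)\le a$. By (5), both $f^2$ and $f^2/z$ are bounded. Writing $k^2=k(k-1)+k$, we obtain
$$\|\mu^2\|=\int(1+z)f(z)^2\Bigl(\tilde g(z)+\frac{g(z)}z\Bigr)dz<\infty .$$
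This is why a finite mean suffices. Hence $\|(1+\mu)^2\|<\infty$, and (3) gives
$$M^j\bigl[(1+\mu)^2\bigr]\le C\beta^j(1+\mu)^2,\qquad j\ge0. \tag{11}$$

**A variance bound.** Suppose $|\varphi|$ is bounded by a multiple of $1+\mu$. Given generations $0,\dots,l-1$, the variable $Z_l(\varphi)$ is a sum of independent terms, one for each potential child. Its conditional mean is $Z_{l-1}(M\varphi)$. Its conditional variance is at most the sum of the second moments of the terms, which is $Z_{l-1}(M(\varphi^2))$. Therefore
$$\mathbb E\,Z_l(\varphi)^2\le\mathbb E\,Z_{l-1}(M\varphi)^2+M^l(\varphi^2)\le\dots\le\sum_{j=0}^lM^j\bigl[(M^{l-j}\varphi)^2\bigr]. \tag{12}$$

**Convergence.** The sequence $W_l=\beta^{-l}Z_l(\mu)$ is a nonnegative martingale. Its increments are orthogonal, and by (11)
$$\mathbb E(W_j-W_{j-1})^2=\beta^{-2j}M^{j-1}(\sigma^2)\le\beta^{-2j}M^j(\mu^2)\le C\beta^{-j}(1+\mu)^2 .$$
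So $W_l$ has an $L^2$ limit $W\ge0$ with the moments stated in (d), and
$$\mathbb E(W_l-W)^2\le C\gamma^{2l}(1+\mu)^2. \tag{13}$$
These bounds are summable, so $W_l\to W$ almost surely as well.

Given $|\psi|\le1$, put $\varphi=\psi-\nu(\psi)\mu$. Then $\nu(\varphi)=0$, so (3) gives $|M^r\varphi|\le C(\beta\gamma)^r(1+\mu)$ for all $r\ge0$. By (11) and (12),
$$\mathbb E\bigl(\beta^{-l}Z_l(\varphi)\bigr)^2\le C\gamma^{2l}(1+\mu)^2\sum_{j=0}^l(\beta\gamma^2)^{-j}\le C\gamma^{2l}(1+\mu)^2 .$$
Now $\beta^{-l}Z_l(\psi)=\nu(\psi)W_l+\beta^{-l}Z_l(\varphi)$. Together with (13), this gives the $L^2$ bound in (d). The squared errors have summable expectations, so the convergence is also almost sure.

**Positivity on survival.** The variable $\beta W$ is the sum of the corresponding limits for the subtrees of the root's children. Hence $w(x)=\mathbb P_{1,x}(W=0)$ satisfies $\mathbb P_{m,x}(W=0)=w(x)^m$ and $Tw=w$.

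Since $\mathbb E_{1,x}W=\mu(1,x)>0$, we have $w<1$ everywhere. The lemma gives $q=w<1$, so survival has positive probability. Extinction implies $W=0$, and the two events have the same probability. Thus $W>0$ almost surely on survival.

**Iterates of $T$.** Now let $w$ be any function with $w<1$ on a set of positive measure. For some $\varepsilon>0$, the set $A=\{(k,z):k\ge1,\ w(z)\le1-\varepsilon\}$ has positive $\nu$-measure. On survival $Z_l(A)\to\infty$, so the product in (7), which is at most $(1-\varepsilon)^{Z_l(A)}$, tends to $0$. On extinction the product is eventually $1$. Bounded convergence gives $T^lw\to q$.

**Degrees.** With a random root type,
$$\mathbb P(D_l=d,\ Z_l>0)=\mathbb E\Bigl[\mathbf 1_{Z_l>0}\,\frac{Z_l(b_d)}{Z_l}\Bigr]\longrightarrow\mathbb P(\text{survival})\,\frac{\nu(b_d)}{\nu(1)}$$
by bounded convergence. Divide by $\mathbb P(Z_l>0)$, which tends to $\mathbb P(\text{survival})>0$. This completes the proof of Theorem 1. ∎

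## 7. The local limit: proof of Theorem 2

**A backbone inside $K_n$.** Start from a uniform root, and explore each vertex $i$ of depth at most $R$ as follows. Put $m_i=d_i$ for the root and $m_i=d_i-1$ otherwise. Sort the edges at $i$ by cost, omitting the edge to its parent.

- The first $m_i$ edges lead to the *children* of $i$, which we list in uniformly random order.
- The next edge leads to the *witness* of $i$. Call its cost $x_i$.

Witnesses and children at depth $R+1$ are not explored. Declare failure if any vertex of $K_n$ appears twice. Otherwise, forget the labels and record the numbers $m_i$, the values $x_i$ and the costs of the edges to children.

The root prefers exactly the edges to its children, and its threshold is its recorded value. Any other explored vertex $i$ prefers its parent edge exactly when that edge costs less than $x_i$. In that case its threshold is $x_i$, and its other preferred edges are exactly those to its children. So, on success, pruning the record by the EWT rule gives precisely the marked ball of radius $R$.

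**The density of the record.** Fix a possible record, in which each edge from $i$ to a child costs less than $x_i$. Let $I$ be its set of explored positions. Including witnesses, it has $N=\sum_{i\in I}(m_i+1)$ edges and $N+1$ vertices. The number of injective labellings by vertices of $K_n$ with the required potential degrees $d_i$, $i\in I$, is
$$n^{N+1}\Bigl(\prod_{i\in I}P(d_i)+o(1)\Bigr).$$

A given labelled record occurs exactly when the following four independent requirements are met.

1. The root is the specified vertex. This has probability $1/n$.
2. The $N$ specified edges have the specified costs. This has density $n^{-N}(1+o(1))$.
3. Every other edge at each $i\in I$ costs more than $x_i$. There are $n-O(1)$ such edges at each $i$, and only $O(1)$ of them join two explored vertices. So this has probability $\exp(-\sum_{i\in I}x_i+o(1))$.
4. The children are listed in the specified orders. This has probability $\prod_{i\in I}1/m_i!$.

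These factors do not depend on the labelling, and different labellings give disjoint events. Hence the subprobability density $r_n$ of successful records converges pointwise to
$$r=\prod_{i\in I}P(d_i)\frac{e^{-x_i}}{m_i!}=\prod_{i\in I}\Bigl(P(d_i)\cdot\frac{e^{-x_i}x_i^{m_i}}{m_i!}\cdot x_i^{-m_i}\Bigr).$$
This is exactly the probability density of the same record in the backbone of the EWT.

Sum over shapes and integrate over costs. Since $\int r_n\le1=\int r$, dominated convergence gives
$$\int|r-r_n|\le2\int(r-r_n)^+\to0 .$$
So the failure probability tends to $0$, and the records converge in total variation. The same then holds for the pruned balls. ∎
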